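\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}

\title{A forest formula for the quasispecies continuous contact model in a critical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kondratiev, Pirogov and Zhizhina on invariant measures and convergence to equilibrium for the critical marked contact model in $\R^d$, $d\ge3$. The $n$-th correlation function is written as a finite sum, over rooted forests on $n$ vertices, of integrals along $n$ independent random walks. One estimate of this sum gives the stationary solution, the uniform convergence to it, and a bound $DC^n n!$ in place of $DC^n(n!)^2$. The same proof covers species dependent mortality.
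\end{abstract}

\section{Introduction}

The subject of this paper is the marked continuous contact model of Kondratiev, Pirogov and Zhizhina \cite{KPZ}, a multitype version of the birth-and-death process of \cite{KS,KKP}. Each particle has a position in $\R^d$, $d\ge3$, and a genome in a compact space $S$. The main theorem of \cite{KPZ} states that in the critical regime there is, for each spatial density, exactly one invariant measure with decaying correlations in a natural class, and that the correlation functions of the system started from a Poisson field converge to those of this measure. Our aim is a simpler proof of this theorem.

The argument of \cite{KPZ} comes from \cite{KKP} and was developed further in \cite{KKPZ,PZ1,PZ2,PZ3}. The simplest version known to us that covers the marked model is that of Pirogov and Zhizhina \cite{PZ2}. It has three stages. First, the stationary equations are solved one after another by inverting the $n$-particle operators, and a recurrence gives a bound of order $(n!)^2$. Next, a second induction compares the solution of the Cauchy problem with the stationary one. Finally, the measure is recovered from Lenard's positivity and moment growth conditions.

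Here the first two stages are replaced by one formula, (\ref{forest}), and one inequality, (\ref{main}). In biological terms, we follow the ancestral lines of $n$ individuals backwards in time. A line may end by joining another one, and the joinings form a forest. We let each line run on after it has ended, so that the $n$ lines stay independent for all time. The weight of a forest is then estimated by integrating out its leaves, and the time $t$ enters only as an upper limit of integration. No operator has to be inverted, and the distance to equilibrium is the tail of a convergent integral. Counting forests gives a bound of order $n!$. Hence the particle numbers have exponential moments, and the third stage needs only tightness and moment generating functions. We give this stage in full, as well as the uniqueness of the stationary solution, for which \cite{KPZ} relies on a description of the general solution stated without proof.

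Several ingredients are borrowed. The ground state transformation, the ancestral walk and the bound in Proposition 1(a), in the sharper form $O(t^{-d/2})$, are in \cite{PZ2}; we reprove what we need. Backward genealogies are a classical tool for critical branching systems \cite{Ka1,GRW}, as are tree expansions of moments \cite{Dy} and Feynman--Kac duality with coalescents, see \cite{DG}. Removal of leaves is the usual way to estimate trees in cluster expansions \cite{Br}. For lattice branching random walks, moment bounds of order $n!$ were derived from the backward equations in \cite{MW,FMY}. What appears to be new is the representation (\ref{forest}) for the contact model by independent walks, and the proof and pointwise bound that follow from it.

\section{Main results.}

\subsection{Homogeneous mortality rates}

Let $d\ge3$, let $S$ be a compact metric space, and let $\nu$ be a finite Borel measure on $S$ with full support. Points of $M=\R^d\times S$ are written as $x=(\tau(x),\sigma(x))$, and $dx$ is the product of Lebesgue measure and $\nu$. Functions on $S$ are also regarded as functions on $M$. On the space $\Gamma$ of locally finite subsets of $M$ the model has the formal generator
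\begin{equation}\label{gen}
\begin{split}
(LF)(\gamma)={}&\sum_{x\in\gamma}m(x)\big(F(\gamma\setminus x)-F(\gamma)\big)\\
&+\kappa\int_M\sum_{y\in\gamma}a(x,y)\big(F(\gamma\cup x)-F(\gamma)\big)\,dx,
\end{split}
\end{equation}
where $a(x,y)=\alpha(\tau(x)-\tau(y))\,Q(\sigma(x),\sigma(y))$. In this subsection $m\equiv1$. We keep the letter $m$ so that the formulas also apply to Theorem 2.

The assumptions are those of \cite{KPZ}. The function $\alpha$ is a probability density on $\R^d$ with finite second moment and non-degenerate covariance matrix $\Sigma$, and its Fourier transform $\hat\alpha(p)=\int e^{i(p,u)}\alpha(u)\,du$ is integrable. We take the continuous version of $\alpha$, which vanishes at infinity. The kernel $Q$ is continuous and strictly positive on $S\times S$. By the Krein--Rutman theorem \cite{KR}, the integral operator with this kernel has a maximal eigenvalue $r>0$ with a continuous eigenfunction $q>0$, normalized by $\int q\,d\nu=1$. The critical regime is $\kappa=r^{-1}$. After absorbing $\kappa$ into $Q$ we have
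\begin{equation}\label{crit}
\int_S Q(s,s')q(s')\,d\nu(s')=m(s)q(s).
\end{equation}

For a function $G$ on $M^n$, let $F_G(\gamma)$ be the sum of $G$ over all ordered $n$-tuples of distinct particles of $\gamma$. A probability measure $\mu$ on $\Gamma$ has correlation functions $k^{(n)}$ if
$$
\int_\Gamma F_G\,d\mu=\int_{M^n}G(\bx)\,k^{(n)}(\bx)\,d\bx
\qquad\mbox{for all $n\ge1$ and all Borel } G\ge0 .
$$
Such a measure is locally absolutely continuous with respect to the Poisson measure, as one sees by taking for $G$ the indicator of a null set.

Given $\bx=(x_1,\dots,x_n)$, write $\bx^{i}$ for $\bx$ with $x_i$ deleted and $\bx^{i,y}$ for $\bx$ with $x_i$ replaced by $y$. The evolution equations of the model are
\begin{equation}\label{hier}
\partial_t k^{(n)}=\hat L_n^*k^{(n)}+B_n^*k^{(n-1)},\qquad n\ge1,
\end{equation}
where $k^{(0)}=1$, $B_1^*=0$ and
\begin{align*}
(\hat L_n^*k)(\bx)&=\sum_{i=1}^n\Big(\int_M a(x_i,y)k(\bx^{i,y})\,dy-m(x_i)k(\bx)\Big),\\
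(B_n^*k)(\bx)&=\sum_{i=1}^n\sum_{j\ne i}a(x_i,x_j)\,k(\bx^{i}).
\end{align*}
The Poisson field with intensity $\varrho q$ gives the initial data
\begin{equation}\label{init}
k^{(n)}(0)=\varrho^n q^{\otimes n},\qquad q^{\otimes n}(\bx)=\prod_{i=1}^n q(x_i).
\end{equation}
As in \cite{KPZ}, invariance of a measure means that its correlation functions solve
\begin{equation}\label{stat}
\hat L_n^*k^{(n)}+B_n^*k^{(n-1)}=0,\qquad n\ge1 .
\end{equation}

Let $X_n=C(S^n,L^\infty_{inv}((\R^d)^n))$, where $L^\infty_{inv}$ denotes the bounded functions that are invariant under a common shift of all $n$ arguments. This is a closed subspace of $L^\infty(M^n)$. The operators in (\ref{hier}) are bounded on Borel functions with the supremum norm and respect equality almost everywhere. Since $Q$ and $m$ are uniformly continuous, they also act between the spaces $X_n$. Thus (\ref{hier}) has a unique solution for any bounded initial data, and for the data (\ref{init}) it lies in $X_n$.

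Put $\sep(\bx)=\min_{i\ne j}|\tau(x_i)-\tau(x_j)|$. Limits as $\sep(\bx)\to\infty$ are understood to be uniform in the marks. For elements of $X_n$ this is automatic, because $S^n$ is compact.

\head{Theorem 1.} {\it Let $m\equiv1$, $\kappa=r^{-1}$ and $\varrho>0$.

I. There is exactly one probability measure $\mu^\varrho$ on $\Gamma$ whose correlation functions $k^{(n)}_\varrho$ are translation invariant, solve (\ref{stat}), and satisfy
\begin{equation}\label{asym}
k_\varrho^{(n)}(\bx)-\varrho^nq^{\otimes n}(\bx)\to0\quad\mbox{as }\sep(\bx)\to\infty,
\end{equation}
\begin{equation}\label{old}
k^{(n)}_\varrho\le D\,C^n(n!)^2\,q^{\otimes n}
\end{equation}
for all $n$, with some constants $C,D$. Its first correlation function is $\varrho q$.

II. The solution of (\ref{hier})--(\ref{init}) satisfies $\|k^{(n)}(t)-k^{(n)}_\varrho\|_{X_n}\to0$ as $t\to\infty$, for every $n\ge1$.

III. There is a constant $H>0$, independent of $n$ and $\varrho$, such that}
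\begin{equation}\label{new}
k^{(n)}_\varrho\le(\varrho+nH)^n\,q^{\otimes n}\le e^{\varrho/H}(eH)^n\,n!\;q^{\otimes n}.
\end{equation}

Parts I and II are Theorem 1 of \cite{KPZ}, and part III is a by-product of the proof. For $n=1$ there are no pairs to separate, and we read (\ref{asym}) as $k^{(1)}_\varrho=\varrho q$. Remark 1 shows that uniqueness also holds if (\ref{asym}) is imposed only for $n\ge2$.

\subsection{Species dependent mortality rates}

Now let $m$ be any continuous strictly positive function on $S$. Let $\tilde r$ be the maximal eigenvalue of the integral operator with kernel $Q(s,s')/m(s)$, and let $g>0$ be its continuous eigenfunction with $\int g\,d\nu=1$. The next statement contains Theorem 2 of \cite{KPZ}.

\head{Theorem 2.} {\it For the generator (\ref{gen}) with this $m$ and $\kappa=\tilde r^{-1}$, all three parts of Theorem 1 hold with $g$ in place of $q$.}

\section{The proof of Theorem 1. The Cauchy problem.}

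In this section and the next, $m$ may be any continuous strictly positive function on $S$, provided that (\ref{crit}) holds. Put
$$
v^{(n)}=\frac{k^{(n)}}{q^{\otimes n}},\qquad
b(x,y)=\frac{a(x,y)}{q(x)}\le c\,\alpha(\tau(x)-\tau(y)),\qquad c=\frac{\max Q}{\min q}.
$$
Let $Y(t)$ be the following jump process on $M$. It leaves $(u,s)$ at rate $m(s)$ and moves to $(u-\xi,s')$, where $\xi$ and $s'$ are independent, $\xi$ has density $\alpha$, and $s'$ has the law
\begin{equation}\label{mark}
\frac{Q(s,s')\,q(s')}{m(s)\,q(s)}\,d\nu(s').
\end{equation}
This is a probability law by (\ref{crit}). Under $\E_\bx$, let $\bY=(Y_1,\dots,Y_n)$ consist of independent copies of $Y$ started at $x_1,\dots,x_n$. The generator of $\bY$ is $v\mapsto \hat L_n^*(q^{\otimes n}v)/q^{\otimes n}$. Hence Duhamel's formula for (\ref{hier}) reads
\begin{equation}\label{duh}
\begin{split}
v^{(n)}(t,\bx)={}&\E_\bx\, v^{(n)}(0,\bY(t))\\
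&+\sum_{i=1}^n\sum_{j\ne i}\int_0^t\E_\bx\Big[b\big(Y_i(\theta),Y_j(\theta)\big)\,
v^{(n-1)}\big(t-\theta,\bY(\theta)^{i}\big)\Big]d\theta .
\end{split}
\end{equation}
We need three properties of the walk.

\head{Proposition 1.} {\it
(a) There is an integrable function $h$ on $[0,\infty)$ such that $\E_x\, b(Y(t),y)\le h(t)$ for all $x,y\in M$ and $t\ge0$.

(b) For fixed $t$, $\E_{x_1,x_2}\,b(Y_1(t),Y_2(t))\to0$ as $|\tau(x_1)-\tau(x_2)|\to\infty$.

(c) For fixed $x_1,x_2$, $|\tau(Y_1(t))-\tau(Y_2(t))|\to\infty$ in probability as $t\to\infty$.}

\head{Proof.} The numbers $\beta_l=\sup\alpha^{*l}$, $l\ge1$, are non-increasing, and by Fourier inversion
$$
\sum_{l\ge1}\beta_l\le\frac1{(2\pi)^d}\int_{\R^d}\frac{|\hat\alpha(p)|}{1-|\hat\alpha(p)|}\,dp<\infty .
$$
Indeed, near the origin $1-|\hat\alpha(p)|\sim\frac12(\Sigma p,p)$ and $d\ge3$, while away from the origin $|\hat\alpha|$ is integrable and bounded away from $1$.

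We have $\tau(Y(t))=\tau(x)-\xi_1-\dots-\xi_{N(t)}$, where the number of jumps $N(t)$ is independent of the steps $\xi_l$. The holding times are independent standard exponential variables divided by values of $m$. Dividing them instead by $\min m$ or $\max m$, we get $N_-(t)\le N(t)\le N_+(t)$ with Poisson processes $N_-$, $N_+$ of these two rates. Therefore
$$
\E_x\,b(Y(t),y)\le c\,\E_x\,\alpha^{*(N(t)+1)}(\tau(x)-\tau(y))\le c\,\E\,\beta_{N_-(t)+1}=:h(t).
$$
The process $N_-$ spends mean time $1/\min m$ in each state, so $\int_0^\infty h\,dt=c\sum_l\beta_l/\min m$. This proves (a).

The displacement at time $t$ is at most $|\xi_1|+\dots+|\xi_{N_+(t)}|$, whose law does not depend on the starting point. As $\alpha$ is bounded and vanishes at infinity, (b) follows. Finally, conditioning on $Y_2$ and on the number of jumps of $Y_1$ gives, for any $A>0$ and $l\ge1$,
$$
\PP\big(|\tau(Y_1(t))-\tau(Y_2(t))|\le A\big)\le\PP(N_-(t)<l)+(2A)^d\beta_l .
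$$
Letting $t\to\infty$ and then $l\to\infty$, we get (c). $\Box$

\medskip
A {\it forest} on $\{1,\dots,n\}$ is a map $\pi:I\to\{1,\dots,n\}$, defined on a subset $I=I(\pi)$ of $\{1,\dots,n\}$, that has no cycles, and in particular no fixed points. We call $\pi(i)$ the parent of $i$. The vertices outside $I$ are the roots. For $0\le t\le\infty$ and $\bt=(t_i)_{i\in I}$ put
\begin{align*}
\Delta_\pi(t)&=\big\{\bt\in(0,t)^I:\ t_i<t_{\pi(i)}\mbox{ whenever }\pi(i)\in I\big\},\\
W_\pi(\bt)&=\prod_{i\in I}b\big(Y_i(t_i),Y_{\pi(i)}(t_i)\big).
\end{align*}
Thus line $i$ joins line $\pi(i)$ at time $t_i$, before the latter has ended. If $I=\emptyset$, then $W_\pi=1$ and $\Delta_\pi(t)$ is a single point of mass one.

\head{Proposition 2.} {\it Let $\varphi\ge0$ be a bounded Borel function on $M$. The solution of (\ref{hier}) with $k^{(n)}(0)=(\varphi q)^{\otimes n}$ is given by}
\begin{equation}\label{forest}
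v^{(n)}(t,\bx)=\sum_\pi\int_{\Delta_\pi(t)}\E_\bx\Big[W_\pi(\bt)\prod_{l\notin I}\varphi(Y_l(t))\Big]\,d\bt .
\end{equation}

\head{Proof.} Equation (\ref{duh}) determines $v^{(n)}$ from $v^{(n-1)}$, so it is enough to check that the right side of (\ref{forest}) satisfies it. The forest with $I=\emptyset$ gives the first term of (\ref{duh}). For any other forest let $\theta=t_i$ be the smallest of the times, which is unique for almost all $\bt$, and let $j=\pi(i)$. The vertex $i$ has no children, since a child would have a smaller time. Delete $i$ and subtract $\theta$ from the other times. For fixed $i,j,\theta$ this is a bijection onto the pairs $(\pi',\bt')$, where $\pi'$ is a forest on the other $n-1$ vertices and $\bt'\in\Delta_{\pi'}(t-\theta)$. The Markov property at time $\theta$ now gives the $(i,j)$ term of (\ref{duh}). $\Box$

\head{Proposition 3.} {\it For every forest $\pi$ and all $\bx$, $\bt$,}
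$$
\E_\bx W_\pi(\bt)\le\prod_{i\in I}h(t_i).
$$

\head{Proof.} If $I\ne\emptyset$, choose $i\in I$ without children. The walk $Y_i$ occurs in only one factor of $W_\pi$. Given all the other walks, this factor has mean at most $h(t_i)$, by Proposition 1(a). The remaining factors form the weight of a forest with one edge fewer, and we repeat. $\Box$

\medskip
Take $\varphi\equiv\varrho$, which gives the data (\ref{init}). Then $t$ appears in (\ref{forest}) only through the increasing domains $\Delta_\pi(t)$. Define $k_\varrho^{(n)}=q^{\otimes n}v^{(n)}_\varrho$ by
\begin{equation}\label{limit}
v_\varrho^{(n)}(\bx)=\sum_\pi\varrho^{\,n-|I|}\int_{\Delta_\pi(\infty)}\E_\bx W_\pi(\bt)\,d\bt ,
\end{equation}
and put $H_t=\int_0^th(\theta)\,d\theta$, $H=H_\infty$. The set $\Delta_\pi(\infty)\setminus\Delta_\pi(t)$ lies in $(0,\infty)^I\setminus(0,t)^I$, and there are at most $\binom nl n^l$ forests with $|I|=l$. So Proposition 3 gives
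\begin{equation}\label{main}
\begin{split}
0\le v_\varrho^{(n)}(\bx)-v^{(n)}(t,\bx)&\le\sum_{l=1}^n\binom nl n^l\varrho^{\,n-l}\big(H^l-H_t^l\big)\\
&=(\varrho+nH)^n-(\varrho+nH_t)^n .
\end{split}
\end{equation}
As $t\to\infty$ the right side tends to zero. Hence $k^{(n)}_\varrho\in X_n$, and the convergence in part II holds. At $t=0$ the same inequality says that $v^{(n)}_\varrho\le(\varrho+nH)^n$. Together with $z^n\le n!\,e^z$ for $z=n+\varrho/H$, this gives (\ref{new}) and hence (\ref{old}).

\section{The proof of Theorem 1. Stationary problem.}

It remains to show that the functions $k_\varrho^{(n)}$ satisfy (\ref{stat}) and (\ref{asym}), that they come from a measure, and that this measure is unique.

\head{Equations and asymptotics.} By (\ref{main}), the right side of (\ref{hier}) converges uniformly to $\hat L_n^*k_\varrho^{(n)}+B_n^*k_\varrho^{(n-1)}$ as $t\to\infty$. It is the derivative of a bounded function of $t$, so its limit is zero. This is (\ref{stat}).

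The forest with $I=\emptyset$ contributes $\varrho^n$ to (\ref{limit}). In particular $k_\varrho^{(1)}=\varrho q$. For any other forest, bound all factors of $W_\pi$ but one by $\sup b$. By Proposition 1(b), $\E_\bx W_\pi(\bt)\to0$ for each $\bt$ as $\sep(\bx)\to\infty$. Dominated convergence, with the majorant of Proposition 3, gives (\ref{asym}).

\head{Existence of the measure.} Take a Poisson field with intensity $\varrho q$ and let the particles evolve independently: a particle at $y$ dies at rate $m(y)$ and produces offspring in $dx$ at rate $a(x,y)\,dx$. Let $\gamma_t$ be the population at time $t$. For bounded $\Lambda\subset M$, let $\gamma_t^\Lambda$ be the part of it that stems from the initial particles in $\Lambda$.

Each particle gives birth at total rate at most $\nu(S)\max Q$. Thus $\gamma^\Lambda_t$ is a jump process on finite configurations with generator $L$, and its size is dominated by a Yule process with a Poisson initial value, which has all moments. So Dynkin's formula applies to $F_G$ for bounded Borel $G$ on $M^n$. We have $LF_G=F_{\hat L_nG}+F_{B_nG}$, where
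\begin{align*}
(\hat L_nG)(\bx)&=\sum_{i=1}^n\Big(\int_M a(y,x_i)G(\bx^{i,y})\,dy-m(x_i)G(\bx)\Big),\\
(B_nG)(\mathbf z)&=\sum_{i=1}^n\sum_{j=1}^{n-1}\int_M a(y,z_j)\,G(z_1,\dots,z_{i-1},y,z_i,\dots,z_{n-1})\,dy .
\end{align*}
Here $B_n$ accounts for the new tuples that contain both the newborn and its parent. Hence the measures $K^{(n)}_t(G)=\E F_G(\gamma_t^\Lambda)$ satisfy
$$
K_t^{(n)}(G)=K^{(n)}_0(G)+\int_0^t\Big(K_\theta^{(n)}(\hat L_nG)+K_\theta^{(n-1)}(B_nG)\Big)d\theta .
$$
The operators $\hat L_n$, $B_n$ are bounded in the supremum norm, and their transposes $\hat L_n^*$, $B_n^*$ are therefore bounded in $L^1$. So the solution of (\ref{hier}) from Proposition 2 with $\varphi=\varrho\mathbf 1_\Lambda$ is integrable and satisfies the same identity, with the same initial value. By Gronwall's inequality in the total variation norm, applied for $n=1,2,\dots$, it is the density of $K_t^{(n)}$. Letting $\Lambda\uparrow M$ and using monotone convergence in (\ref{forest}), we find that $\gamma_t$ has the correlation functions $k^{(n)}(t)$ of (\ref{hier})--(\ref{init}).

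In particular $\E|\gamma_t\cap\Lambda|=\varrho\int_\Lambda q\,dx$ for all $t$. A sequence of random locally finite counting measures on $M$ is relatively compact in distribution, for the vague topology, if the masses of each bounded set are tight \cite[Chapter 16]{Ka2}. So $\gamma_t$ converges in distribution along some sequence $t\to\infty$. Call the limit law $\mu^\varrho$. For continuous $G$ with compact support, $F_G$ is vaguely continuous on counting measures, a multiple point being counted as several particles. The variables $F_G(\gamma_t)$ are bounded in $L^2$, because $k^{(l)}(t)\le k_\varrho^{(l)}$ for $l\le2n$. Their means therefore converge to $\int F_G\,d\mu^\varrho$, and so $\mu^\varrho$ has the correlation functions $k^{(n)}_\varrho$. The set $\{\tau(x_1)=\tau(x_2)\}$ is null in $M^2$, so almost surely no two particles share a position. Thus $\mu^\varrho$ is a measure on $\Gamma$.

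\head{Uniqueness.} Let $\mu$ be another measure as in part I, with correlation functions $k^{(n)}$. Then $k^{(1)}=\varrho q$. Let $n\ge2$, suppose that $k^{(n-1)}=k_\varrho^{(n-1)}$, and put $w=(k^{(n)}-k^{(n)}_\varrho)/q^{\otimes n}$. This function is bounded and tends to zero as $\sep(\bx)\to\infty$. By (\ref{stat}) it is annihilated by the generator of $\bY$, so for almost all $\bx$
$$
w(\bx)=\E_\bx\,w(\bY(t)),\qquad t=1,2,\dots
$$
By Proposition 1(c), $\sep(\bY(t))\to\infty$ in probability, and hence $w=0$. Thus $k^{(n)}=k^{(n)}_\varrho$ for all $n$.

Now (\ref{new}) gives, for bounded $\Lambda$ and small $\varepsilon>0$,
$$
\int_\Gamma(1+\varepsilon)^{|\gamma\cap\Lambda|}\,d\mu=1+\sum_{n\ge1}\frac{\varepsilon^n}{n!}\int_{\Lambda^n}k_\varrho^{(n)}\,d\bx<\infty .
$$
So the numbers of particles in finitely many disjoint bounded sets have a joint moment generating function near the origin. Their joint law is then determined by its moments, and these are determined by the correlation functions. Hence $\mu=\mu^\varrho$, which completes the proof of Theorem 1. $\Box$

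\section{Concluding remarks and the proof of Theorem 2.}

\head{Remark 1. Law of large numbers.} {\it Let $\mu$ satisfy the conditions of part I, with (\ref{asym}) required only for $n\ge2$. Then $Z_V=|\gamma\cap(V\times S)|/|V|$ tends to $\varrho$ in $L^2(\mu)$ as the ball $V$ increases to $\R^d$, and $k^{(1)}=\varrho q$. Hence $\mu=\mu^\varrho$.}

\medskip
Indeed, the correlation functions are bounded, so (\ref{asym}) for $n=2$ and $n=4$ gives $\E Z_V^2\to\varrho^2$ and $\E Z_V^4\to\varrho^4$. Therefore
$$
\varrho^2\,\E(Z_V-\varrho)^2\le\E(Z_V^2-\varrho^2)^2\to0 .
$$
By translation invariance, $k^{(1)}/q$ depends only on the mark. By (\ref{stat}), its value at $s$ is its mean under the law (\ref{mark}), whose density is continuous and strictly positive. So it is continuous, and looking at a point of maximum we see that it is constant. The constant equals $\E Z_V$ for every $V$, so it is $\varrho$.

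\head{Remark 2.} {\it The factor $n!$ in (\ref{new}) is optimal, up to a geometric factor, whenever $\alpha(0)>0$.}

\medskip
Choose a ball $U\subset\R^d$ and $\delta>0$ such that $a\ge\delta$ on $(U\times S)^2$, and let $\lambda_n$ be the infimum of $k_\varrho^{(n)}$ over $(U\times S)^n$. Dropping the integral terms in (\ref{stat}), we get $n\lambda_n\max m\ge n(n-1)\delta\lambda_{n-1}$. Hence $\lambda_n\ge\lambda_1(\delta/\max m)^{n-1}(n-1)!$, where $\lambda_1=\varrho\min q>0$.

\head{The proof of Theorem 2.} Absorb $\kappa=\tilde r^{-1}$ into $Q$. The eigenvalue equation for $g$ becomes (\ref{crit}) with $q=g$. Sections 3 and 4 were written under this condition for an arbitrary continuous $m>0$, so they apply without change. $\Box$

\begin{thebibliography}{99}

\bibitem{Br} D.~Brydges, A short course on cluster expansions, in: {\it Critical Phenomena, Random Systems, Gauge Theories} (Les Houches, 1984), North-Holland, 1986.

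\bibitem{DG} A.~Depperschmidt, A.~Greven, Stochastic evolution of genealogies of spatial populations: state description, characterization of dynamics and properties, arXiv:1807.03637.

\bibitem{Dy} E.~B.~Dynkin, Representation for functionals of superprocesses by multiple stochastic integrals, with applications to self-intersection local times, {\it Ast\'erisque} 157--158 (1988), 147--171.

\bibitem{FMY} Y.~Feng, S.~Molchanov, E.~Yarovaya, Stability and instability of steady states for a branching random walk, arXiv:1903.06270.

\bibitem{GRW} L.~G.~Gorostiza, S.~Roelly, A.~Wakolbinger, Persistence of critical multitype particle and measure branching processes, {\it Probab. Theory Related Fields} 92 (1992), 313--335.

\bibitem{Ka1} O.~Kallenberg, Stability of critical cluster fields, {\it Math. Nachr.} 77 (1977), 7--43.

\bibitem{Ka2} O.~Kallenberg, {\it Foundations of Modern Probability}, 2nd ed., Springer, 2002.

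\bibitem{KKP} Yu.~Kondratiev, O.~Kutoviy, S.~Pirogov, Correlation functions and invariant measures in continuous contact model, {\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 11 (2008), 231--258.

\bibitem{KKPZ} Yu.~Kondratiev, O.~Kutoviy, S.~Pirogov, E.~Zhizhina, Invariant measures for spatial contact model in small dimensions, arXiv:1812.00795.

\bibitem{KPZ} Yu.~Kondratiev, S.~Pirogov, E.~Zhizhina, A quasispecies continuous contact model in a critical regime, arXiv:1601.07841.

\bibitem{KS} Yu.~Kondratiev, A.~Skorokhod, On contact processes in continuum, {\it Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 9 (2006), 187--198.

\bibitem{KR} M.~G.~Krein, M.~A.~Rutman, Linear operators leaving invariant a cone in a Banach space, {\it Uspekhi Mat. Nauk} 3:1 (1948), 3--95.

\bibitem{MW} S.~Molchanov, J.~Whitmeyer, Stationary distributions in Kolmogorov--Petrovski--Piskunov-type models with an infinite number of particles, {\it Math. Popul. Stud.} 24 (2017), 147--160.

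\bibitem{PZ1} S.~Pirogov, E.~Zhizhina, General contact processes: inhomogeneous models, models on graphs and on manifolds, arXiv:2103.07764.

\bibitem{PZ2} S.~Pirogov, E.~Zhizhina, Invariant measures for contact processes with state dependent birth and death rates, arXiv:2304.14237.

\bibitem{PZ3} S.~Pirogov, E.~Zhizhina, Persistence in perturbed contact models in continuum, arXiv:2605.00148.

\end{thebibliography}

\end{document}
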